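\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{condition}{Condition (H)}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Time regularity of semiflows]{Time regularity of finite-dimensional semiflows without invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filipovi\'c and Teichmann proved that a continuous local semiflow of $C^k$-maps on a finite-dimensional manifold with boundary is jointly $C^k$ if its tangent maps are invertible for small times. We drop this hypothesis. For $k\ge2$ and positive times, every orbit is $C^k$ and the semiflow has a joint Taylor expansion of order $k$ at every point. The generator exists at all interior points. On a compact manifold without boundary, for every $k\ge1$, the semiflow is jointly $C^k$ for positive times and has a continuous generator. For real-analytic maps the hypothesis holds automatically in the interior. Counterexamples show that the first result fails for $k=1$ and cannot be strengthened to joint $C^1$-regularity.
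\end{abstract}
\maketitle

\section{Introduction}

Fix $1\le k\le\infty$, a $C^k$-manifold $M$ of dimension $n\ge1$ with possibly empty boundary, and an open set $U\subset M$. As in \cite{FT}, a map $f:[0,\epsilon[\times U\to M$, written $f(t,x)=f_t(x)$, is a \emph{continuous local semiflow of $C^k$-maps} if
\begin{enumerate}
\item $f$ is continuous;
\item $f_0(x)=x$, and $f_s(f_t(x))=f_{s+t}(x)$ whenever $x,f_t(x)\in U$ and $s+t<\epsilon$;
\item each $f_t$ is of class $C^k$.
\end{enumerate}
Its \emph{generator} is the right derivative $\mu(x)=\partial_tf(0,x)$, where this exists. Its \emph{singular set} is
\[
\Sigma=\{x\in U:\ T_xf_t\text{ is singular for all }0<t<\epsilon\},
\]
which is closed in $U$. If $0\le s\le t<\epsilon$ and $x,f_s(x)\in U$, then
\begin{equation}\label{prop}
f(t+h,y)=f_{t-s}(f(s+h,y))\quad\text{for $(h,y)$ near $(0,x)$ with $s+h\ge0$.}
\end{equation}
So regularity at $(s,x)$, for a small $s>0$, passes to all later times. By the chain rule, \eqref{prop} also shows that $x\notin\Sigma$ exactly when $T_xf_t$ is invertible for all small $t$. The main theorem of Filipovi\'c and Teichmann therefore reads as follows.

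\begin{theorem}[{\cite[Theorem 2.4]{FT}}]\label{ft}
If $\Sigma=\emptyset$, then $f$ is $C^k$ on $[0,\epsilon[\times U$, and near each point of $U\setminus\partial M$ it extends to a local $C^k$-flow.
\end{theorem}

The hypothesis $\Sigma=\emptyset$ is the assumption called crucial in \cite{FT}. It excludes, for instance, all semiflows whose orbits merge.

\begin{example}\label{ex}
(a) Put $\varphi(r)=re^{-1/r}$ for $r>0$ and $\varphi(r)=0$ for $r\le0$. The rule $f_t(\pm\varphi(r))=\pm\varphi(r-t)$, $r\ge0$, defines a continuous semiflow of $C^\infty$-maps on $\R$. For $t>0$ the map $f_t$ vanishes near $0$. Thus $\Sigma=\{0\}$, and near $(0,0)$ the semiflow is neither $C^1$ nor part of a flow.

(b) The real-analytic maps $f_t(x)=\sqrt{x^2+t}$ form a continuous semiflow on $[0,\infty[$ with $\Sigma=\{0\}$. The generator does not exist at the boundary point.
\end{example}

Without the hypothesis, then, one can hope for regularity at positive times and for a generator at interior points. We obtain both in Theorem~\ref{main}. If $k\ge2$, all orbits are $C^k$ for $t>0$, the semiflow has a joint Taylor expansion of order $k$ at every $(t,x)$ with $t>0$, and $\mu$ exists on $U\setminus\partial M$. If $U=M$ is compact without boundary, then for every $k\ge1$ the semiflow is jointly $C^k$ for $t>0$ and $\mu$ is continuous. Moreover $\Sigma$ is always nowhere dense, and it lies in $\partial M$ if the maps are real-analytic.

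Theorem~\ref{ft} descends from the theorem of Bochner and Montgomery on group actions \cite{BM,MZ}, where invertibility comes for free. Semiflows were treated by Chernoff and Marsden \cite{CM}; see also \cite[Section 8A]{MM}, where joint smoothness is obtained if $Df_t(x)$ tends to the identity as $t\downarrow0$. More recently Elin \cite[Section 4]{E} proved that a semigroup of $C^1$-maps on a finite-dimensional domain is differentiable in time if $Df_t(x)$ is jointly continuous up to $t=0$. Each of these conditions forces $\Sigma=\emptyset$. For holomorphic maps in finite dimensions no extra condition is needed, by Berkson and Porta \cite{BP} and Abate \cite{A}. We know of no earlier unconditional result for $C^k$-maps. From the classical proofs we take two tools, a Baire argument and averaging in time. What is added here is a way to use the averages when they are not invertible.

Section~\ref{proof} leads up to Theorem~\ref{main}. Section~\ref{appl} applies it to invariant submanifolds of Banach spaces. The appendix constructs the two counterexamples which limit the theorem. Before starting we record a topological substitute for negative times.

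\begin{lemma}\label{onto}
Let $K,K'\subset U\setminus\partial M$ be compact with $K\subset\inte K'$. Then $K\subset f_t(K')$ for all small $t$.
\end{lemma}

\begin{proof}
By a finite covering we may assume that $K$ and $K'$ are concentric closed coordinate balls of radii $r$ and $2r$. For small $t$ we have $|f_t(z)-z|\le r$ on $K'$. If $p\in K$, the map $z\mapsto p+z-f_t(z)$ sends $K'$ into itself. By Brouwer's theorem it has a fixed point $z$, and $f_t(z)=p$.
\end{proof}

\section{The averaging argument without invertibility}\label{proof}

Given $x\in U$, we identify a neighborhood $W\subset U$ of $x$ with an open subset of a closed halfspace of $\R^n$. We choose compact cubes $Q'\subset Q\subset W$, both neighborhoods of $x$, and $0<\tau<\epsilon/2$ such that
\[
f_t(Q')\subset\inte Q,\qquad f_t(Q)\subset W\qquad(0\le t\le2\tau).
\]
Interiors are relative to $M$, and $\tau$ may be taken as small as we please. We write $\gamma(t)=f_t(x)$ and use $D$ for derivatives in space. Constants $C$ may change from line to line. Where necessary, maps on a cube are extended to $\R^n$ within the same differentiability class.

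The first lemma is classical in substance; compare \cite{MZ,CM}. It makes no claim at $t=0$.

\begin{lemma}\label{baire}
For each finite $j\le k$, the derivative $D^jf_t(y)$, taken in charts, is jointly continuous on $]0,\epsilon[\times U$. If $M$ and all $f_t$ are of class $C^{1,\alpha}$, then the $\alpha$-H\"older constants of $Df_t$ are locally bounded there.
\end{lemma}

\begin{proof}
The space $C^j(Q,\R^n)$ has a dense sequence $(g_i)$. Its norm is a supremum of difference quotients, so it is lower semicontinuous under uniform convergence. For each $m$ the sets
\[
\{t\in[0,\tau]:\ \|f_t-g_i\|_{C^j(Q)}\le1/m\},\qquad i=1,2,\dots,
\]
are therefore closed, and they cover $[0,\tau]$. By Baire's theorem the union of their interiors is dense, and there are arbitrarily small $s>0$ which lie in this union for every $m$. At such an $s$ the map $t\mapsto f_t\in C^j(Q,\R^n)$ is continuous. By \eqref{prop}, $D^jf$ is continuous at $(t,x)$ for all $t\ge s$.

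For the second claim, Baire's theorem shows that one of the closed sets $\{t\in[0,\tau]:\|f_t\|_{C^{1,\alpha}(Q)}\le m\}$ contains an interval. Again \eqref{prop} carries the bound to all later times.
\end{proof}

A \emph{weight} is a smooth function $\rho\ge0$ with integral $1$ and compact support in $]0,\tau[$. The associated \emph{average} $\Phi=\int\rho(u)f_u\,du$ is $C^k$ on $Q$, and
\begin{equation}\label{avg}
\Phi(f_t(y))=\int\rho(u-t)f_u(y)\,du,\qquad(t,y)\in[0,\tau]\times Q'.
\end{equation}
By Lemma~\ref{baire}, the right-hand side is jointly $C^k$. Also $\Phi\to f_\delta$ in $C^1(Q)$ as the support of $\rho$ shrinks to a point $\delta\in{]0,\tau[}$.

\begin{lemma}\label{dense}
The set $\Sigma$ is nowhere dense, and $f$ is $C^k$ on $[0,\epsilon[\times(U\setminus\Sigma)$.
\end{lemma}

\begin{proof}
Let $K'\subset U\setminus\partial M$ be a closed coordinate ball. For small $t>0$ the set $f_t(K')$ has interior points, by Lemma~\ref{onto}. By Sard's theorem for $C^1$-maps in equal dimensions, $K'$ contains a regular point of $f_t$. So $K'\not\subset\Sigma$.

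The second claim is the classical case. If $x\notin\Sigma$, some average has $D\Phi(x)$ invertible. Then \eqref{avg} can be solved for $f$ near $(0,x)$, and \eqref{prop} covers later times.
\end{proof}

The next three lemmas hold at every $x\in U$, under a condition which concerns only the smoothness of the individual maps.

\begin{condition}
Either $k\ge2$, in which case we put $\alpha=1$, or $k=1$ and $M$ and all $f_t$ are locally of class $C^{1,\alpha}$ for some fixed $0<\alpha\le1$.
\end{condition}

We first split $f_\delta$ into a part which factors through an average and a part whose derivative vanishes at a given point of the orbit.

\begin{lemma}\label{split}
Assume \textup{(H)}. There are $0<a<b<\tau$ with the following property. If $a<s_0<s_0+\delta<b$, there are an average $\Phi$ and a bounded family of matrices $B_s$, for $s$ near $s_0$, such that $R_s=f_\delta-B_s\Phi$ satisfies $DR_s(\gamma(s))=0$. Consequently, uniformly in $s$ near $s_0$,
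\begin{equation}\label{flat}
|R_s(z)-R_s(z')|\le C\big(|z-\gamma(s)|+|z'-\gamma(s)|\big)^\alpha|z-z'|,\qquad z,z'\in Q.
\end{equation}
\end{lemma}

\begin{proof}
For $0<s<t<\tau$ put $A(s,t)=Df_{t-s}(\gamma(s))$. Then $A(t,u)A(s,t)=A(s,u)$. Choose $a<b$ so that the rank $r$ of $A(a,b)$ is maximal. If $a\le s<t\le b$, then $A(a,b)$ factors through $A(s,t)$, so $A(s,t)$ has rank $r$ too. Its kernel increases with $t$ and has constant dimension. It is therefore a space $K(s)$ independent of $t\in{]s,b]}$.

Take $\rho$ supported close to $\delta$. For $s$ near $s_0$ the matrix
\[
L_s=D\Phi(\gamma(s))=\int\rho(u)A(s,s+u)\,du
\]
vanishes on $K(s)$ and is continuous in $s$. If the support is small enough, $L_{s_0}$ is so close to $A(s_0,s_0+\delta)$ that its rank is at least $r$. Hence, for $s$ near $s_0$, the kernel of $L_s$ is exactly $K(s)$ and its nonzero singular values are bounded away from zero. The Moore--Penrose inverses $L_s^+$ are thus bounded, and $L_s^+L_s$ is the orthogonal projection onto $K(s)^\perp$.

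Put $B_s=A(s,s+\delta)L_s^+$. Then $B_sL_s=A(s,s+\delta)$, which says that $DR_s(\gamma(s))=0$. By Lemma~\ref{baire} the maps $DR_s$ are uniformly $\alpha$-H\"older on $Q$, and \eqref{flat} follows.
\end{proof}

The splitting improves the size of an increment of $\gamma$ as time goes on. So far we have no modulus of continuity to start from. The pigeonhole principle supplies one along a sequence of step sizes, and this is enough.

\begin{lemma}\label{lip}
Assume \textup{(H)}. Then $\gamma$ is locally Lipschitz on $]a,b[$.
\end{lemma}

\begin{proof}
Let $J\subset{]a,b[}$ be a compact interval. Choose an integer $q$ with $(1+\alpha)^q\ge2n$, and then $s_0>a$ and $\delta>0$ with $s_0+q\delta<\min J$. Put $d_h(s)=|\gamma(s+h)-\gamma(s)|$. We have
\[
\gamma(s+\delta+h)=B_s\Phi(\gamma(s+h))+R_s(\gamma(s+h)),
\]
and $\Phi\circ\gamma$ is Lipschitz by \eqref{avg}. Thus \eqref{flat} gives
\[
d_h(s+\delta)\le C\big(h+d_h(s)^{1+\alpha}\big)
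\]
for $s$ near $s_0$ and small $h>0$. The same holds for $s$ near $s_0+i\delta$, $1\le i<q$. Combining these $q$ inequalities, we get
\begin{equation}\label{iter}
d_h(s+q\delta)\le C\big(h+d_h(s)^{2n}\big)
\end{equation}
for $s$ near $s_0$ and small $h>0$.

For large $m$, divide $Q$ into $m^n$ equal cubes. Two of the $m^n+1$ points $\gamma(s_0+im^{-2n})$, $0\le i\le m^n$, lie in the same cube. So there are $s_m\to s_0$ and $h_m\in[m^{-2n},m^{-n}]$ with $d_{h_m}(s_m)\le C/m$. By \eqref{iter},
\[
d_{h_m}(s_m+q\delta)\le C(h_m+m^{-2n})\le Ch_m.
\]
For $t\in J$ and large $m$, the maps $f_{t-s_m-q\delta}$ are uniformly Lipschitz on $Q$ by Lemma~\ref{baire}. Hence $d_{h_m}(t)\le Ch_m$ for all $t\in J$. Adding up steps of length $h_m$ and letting $m\to\infty$ shows that $\gamma$ is Lipschitz on $J$.
\end{proof}

\begin{lemma}\label{taylor}
Assume \textup{(H)}. For each $0<t<\epsilon$ and each $N\ge1$ there is an $\R^n$-valued $C^k$-map $g$, defined near $(0,x)$, such that in charts
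\begin{equation}\label{contact}
f(t+h,y)=g(h,y)+O\big((|h|+|y-x|)^N\big).
\end{equation}
Moreover $\gamma$ is $C^k$ on $]0,\epsilon[$.
\end{lemma}

\begin{proof}
Write $e=|h|+|y-x|$. For $t\in{]a,b[}$ and $N=1$ we can take $g$ constant, by Lemmas~\ref{baire} and~\ref{lip}. Suppose that \eqref{contact} holds with exponent $N$ at all times in $]a,b[$. Given $t\in{]a,b[}$, write $t=s+\delta$ with $s>a$ and $\delta>0$. Let $g$ be the approximation at time $s$, and put
\[
\tilde g(h,y)=B_s\Phi(f(s+h,y))+R_s(g(h,y)).
\]
This map is $C^k$ by \eqref{avg}. Both $f(s+h,y)$ and $g(h,y)$ are within $O(e)$ of $\gamma(s)$. The estimate \eqref{flat} remains valid near $\gamma(s)$ for the extension of $R_s$, so
\[
f(t+h,y)-\tilde g(h,y)=R_s(f(s+h,y))-R_s(g(h,y))=O(e^{N+\alpha}).
\]
By induction, \eqref{contact} holds on $]a,b[$ for every $N$. By \eqref{prop} it holds at all later times, hence at all positive times, since $\tau$ is arbitrarily small.

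For the last claim we use the usual argument for the converse of Taylor's theorem. Fix a finite $j\le k$ and a small $s>0$. By \eqref{contact} with $N=j+1$, the curve $h\mapsto\gamma(s+h)$ is a polynomial up to $o(|h|^j)$. Insert it into the Taylor expansion of $f_{t-s}$ at $\gamma(s)$. By Lemma~\ref{baire} this gives, in charts,
\[
\gamma(t+h)=\sum_{i=0}^jc_i(t)\frac{h^i}{i!}+o(|h|^j)
\]
locally uniformly in $t\in{]s,\epsilon[}$, with continuous $c_i$. Convolving in $t$ with a mollifier $\phi$ and comparing Taylor coefficients, we find $(\gamma*\phi)^{(i)}=c_i*\phi$. So $c_i$ is the $i$-th distributional derivative of $\gamma$, and $\gamma$ is $C^j$.
\end{proof}

We turn to the continuity of the joint derivatives. From here on (H) is not assumed. The next lemma reduces the question to a Lipschitz bound. Its dyadic summation is the one familiar from Young's integral \cite{Y}.

\begin{lemma}\label{boot}
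Suppose that $U\cap\partial M=\emptyset$ and that $f$ is locally Lipschitz on $]0,\epsilon[\times U$. Then $f$ is $C^k$ there.
\end{lemma}

\begin{proof}
It suffices to prove each regularity claim below on $G={]0,\tau[}\times\inte Q'$. Since $x$ is arbitrary, the claim then holds on $]0,\epsilon[\times U$ by \eqref{prop}. Let $(t,y)$ range over a compact subset of $G$, and take a weight $\rho$ supported strictly to the left of all these $t$. Put
\[
A_u(s,y)=Df_u(f_s(y)),\qquad\Lambda(s)=\Lambda(s;t,y)=\rho(s)A_{t-s}(s,y).
\]

\emph{Step 1: $f$ is $C^1$.} Each orbit is differentiable at almost every time, hence at every positive time by \eqref{prop}. The derivative $v=\partial_tf$ is locally bounded, and $v(t,y)=A_{t-s}(s,y)v(s,y)$. Therefore
\[
v(t,y)=\int\Lambda(s;t,y)v(s,y)\,ds.
\]
If $(t_m,y_m)\to(t,y)$, the kernels converge uniformly in $s$. The functions $v(\cdot,y_m)$ converge to $v(\cdot,y)$ as distributions. They are uniformly bounded near the support of $\rho$, so they converge weak-$*$ in $L^\infty$ there. Thus $v$ is continuous, and $f$ is $C^1$ by Lemma~\ref{baire}.

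\emph{Step 2: difference quotients.} Suppose that $f$ is $C^j$ with $1\le j<k$. Let $X$ be a partial derivative of $f$ of order $j$ in $(t,y)$. Differentiating $f(s+u,y)=f_u(f(s,y))$ with $u>0$ fixed gives
\[
X(s+u,y)=A_u(s,y)X(s,y)+b_u(s,y).
\]
Here $b_u$ is a polynomial in the entries of $D^if_u(f_s(y))$, $2\le i\le j$, and in the derivatives of $f$ of order less than $j$; it is zero if $j=1$. So $\partial_sA_u$ and $\partial_sb_u$ exist and are continuous in $(u,s,y)$.

Let $X_h(s,y)=h^{-1}(X(s+h,y)-X(s,y))$. Take this difference quotient in the last identity, then set $u=t-s$ and integrate against $\rho(s)\,ds$. The result is
\[
X_h(t,y)=I_h+E_h,\qquad I_h=\int\Lambda(s)X_h(s,y)\,ds,
\]
where $E_h$ converges uniformly in $(t,y)$ as $h\downarrow0$. A change of variables and the identity $2X_{2h}(s,y)=X_h(s,y)+X_h(s+h,y)$ give
\begin{align}
I_h&=\int\frac{\Lambda(s-h)-\Lambda(s)}{h}X(s,y)\,ds,\label{parts}\\
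I_{2h}-I_h&=\frac12\int\big(\Lambda(s-h)-\Lambda(s)\big)X_h(s,y)\,ds.\label{dyadic}
\end{align}
If, for each compact set, $I_h$ converges uniformly along a sequence $h\downarrow0$, then $X$ has a continuous $t$-derivative.

\emph{Step 3: if $k\ge2$, then $Df$ is $C^1$.} Apply the interpolation inequality $\|Dg\|_\infty^2\le C\|g\|_\infty\|g\|_{C^2}$ on $Q$ to $g=f_{t+h}-f_t$. Together with Lemma~\ref{baire}, it shows that $Df$ is jointly locally $\frac12$-H\"older at positive times.

Take $X=\partial f/\partial y_i$. If $Df$ is locally $\theta$-H\"older, so are $\Lambda$ and $X$, and \eqref{dyadic} yields
\[
|I_{2h}-I_h|\le Ch^{2\theta-1}.
\]
With $\theta=\frac12$, repeated doubling of $h$ gives $X_h=O(\log(1/h))$. Hence $Df$ is locally $\frac34$-H\"older. With $\theta=\frac34$ the same inequality shows that $I_{2^{-m}}$ converges uniformly. So $\partial_tDf$ is continuous, and $D^2f$ is continuous by Lemma~\ref{baire}.

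\emph{Step 4: induction.} Let $f$ be $C^j$ with $1\le j<k$. By Step 3, $\Lambda$ is $C^1$. So \eqref{parts} converges uniformly for every partial derivative $X$ of order $j$, and $\partial_tX$ is continuous. The purely spatial derivatives of order $j+1$ are continuous by Lemma~\ref{baire}. Thus all distributional derivatives of order $j+1$ are continuous, and $f$ is $C^{j+1}$.
\end{proof}

The Lipschitz bound comes from a maximum principle for the displacement.

\begin{lemma}\label{max}
Let $S\subset\Sigma\setminus\partial M$ be compact and relatively open in $\Sigma$. Then $f$ is $C^k$ on $]0,\epsilon[\times O$ for some open neighborhood $O$ of $S$.
\end{lemma}

\begin{proof}
Embed $M\setminus\partial M$ as a $C^1$-submanifold of a Euclidean space, and take distances and averages in that space. Choose compact sets $K_0,K_1,K_2\subset U\setminus\partial M$ with
\[
S\subset\inte K_0,\qquad K_0\subset\inte K_1,\qquad K_1\subset\inte K_2,\qquad K_2\cap\Sigma=S.
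\]
Take $\tau<\epsilon/2$ so small that $f_t(K_1)\subset K_2$ and $f_t(K_2)\subset U\setminus\partial M$ for $t\le2\tau$. By Lemma~\ref{onto} there is $\delta\in{]0,\tau[}$ with $K_0\subset f_\delta(K_1)$. Convergence in $C^1$ near $K_2$ implies convergence in the Lipschitz norm on $K_2$. So there is an average $\Phi$ for which $R=f_\delta-\Phi$ is $\frac12$-Lipschitz on $K_2$.

For $0\le h\le\tau$ put $\omega(h)=\max_{z\in K_1}|f_h(z)-z|$. If $p\in K_0$, write $p=f_\delta(z)$ with $z\in K_1$. Then $f_h(p)=f_\delta(f_h(z))$, and the identity \eqref{avg} gives
\[
|f_h(p)-p|\le|\Phi(f_h(z))-\Phi(z)|+|R(f_h(z))-R(z)|\le Ch+\tfrac12\omega(h).
\]
The compact set $K_1\setminus\inte K_0$ misses $\Sigma$, so on it $|f_h(p)-p|\le Ch$ by Lemma~\ref{dense}. Hence $\omega(h)\le Ch+\frac12\omega(h)$, that is, $\omega(h)\le2Ch$.

Put $O=\inte K_1$. Since $f_{t+h}=f_t\circ f_h$ on $O$, Lemma~\ref{baire} shows that $f$ is locally Lipschitz on $]0,\epsilon[\times O$. Now apply Lemma~\ref{boot} with $O$ in place of $U$.
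\end{proof}

\begin{lemma}\label{analytic}
If $M$ and all $f_t$ are real-analytic, then $\Sigma\subset\partial M$.
\end{lemma}

\begin{proof}
Suppose that $x\in\Sigma\setminus\partial M$, and use an analytic chart which misses the boundary. For $0<t\le\tau$ let $Z_t\subset Q$ be the zero set of $J_t=\det Df_t$. These sets increase with $t$, and their intersection is $\Sigma\cap Q$. By a theorem of Frisch \cite{F}, the ring of germs of real-analytic functions along a compact cube is Noetherian. The ideal generated by all $J_t$ is thus generated by finitely many of them. Hence $Z_{t_0}=\Sigma\cap Q$ for some $t_0>0$.

By Lemma~\ref{onto}, $x=f_s(z)$ with $z\in Q'$ and $0<s<t_0$. Let $w=f_u(z)$ with $0\le u\le s$. Then $Df_{t_0}(w)=Df_{t_0-s+u}(x)Df_{s-u}(w)$ is singular, so $w\in Z_{t_0}\subset\Sigma$. For every $m$ we have, near $z$,
\[
J_s=\prod_{i=0}^{m-1}J_{s/m}\circ f_{is/m},
\]
and we have just shown that each factor vanishes at $z$. So $J_s$ vanishes to infinite order at $z$, and therefore near $z$. Then $Z_s\subset Z_{t_0}\subset\Sigma$ has interior points, contrary to Lemma~\ref{dense}.
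\end{proof}

\begin{theorem}\label{main}
Let $1\le k\le\infty$, and let $f:[0,\epsilon[\times U\to M$ be any continuous local semiflow of $C^k$-maps on a finite-dimensional $C^k$-manifold with boundary.
\begin{enumerate}
\item The set $U\setminus\Sigma$ is open and dense in $U$, and the conclusions of Theorem~\ref{ft} hold on it.
\item Let $k\ge2$, or more generally assume \textup{(H)}. At every point of $]0,\epsilon[\times U$, the map $f$ agrees to any prescribed order with a $C^k$-map, in the sense of \eqref{contact}. In particular it is differentiable there and has a joint Taylor expansion of each finite order $j\le k$. Every orbit is $C^k$ on $]0,\epsilon[$. If $x\in U\setminus\partial M$, the orbit of $x$ is $C^k$ on $[0,\epsilon[$, so $\mu(x)$ exists.
\item Let $k\ge1$. Suppose that $U=M$ is compact without boundary, or more generally that every connected component of $\Sigma$ is compact and misses $\partial M$. Then $f$ is $C^k$ on $]0,\epsilon[\times U$, every orbit is $C^k$ on $[0,\epsilon[$, and $\mu$ is a continuous vector field on $U$.
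\item If $M$ and all $f_t$ are real-analytic, the conclusions of Theorem~\ref{ft} hold on $U\setminus\partial M$ with $k=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (4) follow from Lemmas~\ref{dense} and~\ref{analytic}, together with Theorem~\ref{ft} applied to $U\setminus\Sigma$.

For positive times, (2) is Lemma~\ref{taylor}. If $x\notin\partial M$, Lemma~\ref{onto} gives $x=f_s(z)$ with $s>0$. So $f_t(x)=f_{s+t}(z)$ is also $C^k$ near $t=0$.

In (3), the space $\Sigma$ is locally compact and Hausdorff. In such a space each compact component has a neighborhood basis of compact open sets (the \v{S}ura-Bura theorem). So every point of $\Sigma$ lies in a set $S$ as in Lemma~\ref{max}. With Lemma~\ref{dense}, this shows that $f$ is $C^k$ on $]0,\epsilon[\times U$.

It remains to consider $t=0$ near a point $x\in\Sigma$. Choose compact neighborhoods $K,K'\subset U\setminus\partial M$ of $x$ and $s>0$ with $K\subset f_s(K')$. As in (2), orbits starting in $K$ are $C^k$ up to $t=0$, and
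\[
\mu(f_s(z))=\partial_tf(s,z),\qquad z\in K'\cap f_s^{-1}(K).
\]
The right-hand side is continuous. The map $f_s:K'\cap f_s^{-1}(K)\to K$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. So $\mu$ is continuous on $K$.
\end{proof}

\begin{remark}
By Example~\ref{ex}, the joint regularity in (2) and (3) cannot include $t=0$ in the $C^1$-sense, and boundary points must be excluded in (4) and in the last sentence of (2). Proposition~\ref{snow} shows that (2) fails for maps which are merely $C^1$. Proposition~\ref{spin} shows that the joint derivative in (2) can be discontinuous, even for $k=\infty$. Each of them shows that the hypothesis in (3) cannot simply be deleted.

One case is not decided here. If $k\ge2$ and $\partial M=\emptyset$, we do not know whether the joint derivative is always continuous for $t>0$ at points of the noncompact components of $\Sigma$. In dimension one there are no such components, by (1).
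\end{remark}

\section{Applications}\label{appl}

Let $X$ be a Banach space and $Fl:[0,\epsilon[\times V\to X$ a continuous local semiflow of $C^k$-maps on an open set $V\subset X$. Denote by $\mathcal D_k$ the set of points whose orbit is $C^k$ on $[0,\epsilon[$. For a strongly continuous linear semigroup with generator $A$, this set is $D(A^k)$. A finite-dimensional $C^k$-submanifold with boundary $M\subset V$ is \emph{locally invariant} if every orbit starting in $M$ stays in $M$ for some positive time.

In \cite[Theorem 3.1]{FT} the regularity of such manifolds is proved for semilinear equations, and the variation of constants formula is used to verify $\Sigma=\emptyset$. The following nonlinear statement needs no equation and no information on the linearization.

\begin{theorem}\label{inv}
Let $M$ be locally invariant. Suppose that $k\ge2$, or that $M$ is compact without boundary. Then $M\setminus\partial M\subset\mathcal D_k$, and the generator of $Fl$ is tangent to $M$ at these points. It is a $C^{k-1}$-vector field on an open dense subset of $M$. If $M$ is compact without boundary, it is continuous on all of $M$.
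\end{theorem}

\begin{proof}
By \cite[Lemma 1.3]{FT}, each point of $M$ has an open neighborhood $U$ in $M$ such that $Fl([0,\epsilon'[\times U)\subset M$ for some $\epsilon'>0$. If $M$ is compact we can take $U=M$. Apply Theorem~\ref{main} to this restriction. The identity \eqref{prop}, read in $X$, extends the regularity of the orbits to $[0,\epsilon[$.
\end{proof}

Elin \cite{E} asks which conditions on the elements of a semigroup make it differentiable in time. In finite dimensions, and for pointwise differentiability, we can locate the threshold on the H\"older scale.

\begin{corollary}
Let $0<\alpha\le1$. Every jointly continuous semigroup of locally $C^{1,\alpha}$ self-maps of a domain in $\R^n$ has an everywhere defined generator $\mu$, and its orbits are $C^1$-solutions of $\dot x=\mu(x)$ on $[0,\infty[$. For $C^1$-maps this is false when $n\ge2$.
\end{corollary}

\begin{proof}
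The first statement follows from Theorem~\ref{main}(2) and the semigroup law. For the second, take the product of the flow in Proposition~\ref{snow} with the identity of $\R^{n-2}$.
\end{proof}

\appendix
\section{Two Counterexamples}

In the first example the maps have zero derivative along a curve on which they are not constant, as in Whitney's example \cite{W}. The curve is built by corrugations of the kind used by Nash and Kuiper \cite{K}. Flows of bi-Lipschitz maps with fractal orbits appear in work of Mayer \cite{Ma}.

\begin{proposition}\label{snow}
There is a continuous flow $f$ on $\R^2$ such that $f_t$ is $C^1$ for every $t\ge0$ and one orbit has a right derivative at no time.
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ and write $z=x+iy$. For $0\le a\le1$ put
\[
\frac1{c(a)}=\frac1{2\pi}\int_0^{2\pi}\cos(a\cos\theta)\,d\theta,\qquad
u(a,\theta)=\int_0^\theta\big(c(a)e^{ia\cos\vartheta}-1\big)\,d\vartheta.
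\]
The function $c\ge1$ is strictly increasing, $u$ is $2\pi$-periodic in $\theta$, and $u(0,\cdot)=0$. Let $a(x)=a_0/(1+e^x)$ with $0<a_0\le1$. Then $\kappa(x)=c(a(x))\ge1$ is strictly decreasing. Take a smooth $\chi$ with compact support in $]-1,1[$ and $\chi=1$ near $0$. For $0<\eta\le1$ set
\[
\psi_\eta(z)=z+\chi(y/\eta)\big(\eta\,u(a(x),x/\eta)+iy\,u_\theta(a(x),x/\eta)\big).
\]
Differentiation gives $\|D\psi_\eta-I\|\le Ca_0$, uniformly in $\eta$. Fix $a_0$ so that this bound is at most $\frac12$. Then $\psi_\eta$ is a diffeomorphism of the plane whose derivatives of positive order are bounded. It is the identity near each point with $|y|\ge\eta$, and it moves points by at most $\eta$. For real $x$, the map $D\psi_\eta(x)$ is multiplication by $\kappa(x)e^{ia(x)\cos(x/\eta)}$, up to an error $O(\eta)$ which is uniform in $x$.

Say that a matrix has \emph{type} $(\ell,\beta)$ if its singular values lie in $[e^{-\beta}\ell,e^\beta\ell]$. Under products the numbers $\ell$ multiply and the numbers $\beta$ add. We define $H_0=\mathrm{id}$ and $H_{j+1}=H_j\circ\psi_{\eta_j}$ in such a way that $DH_j(x)$ has type $(\kappa(x)^j,1-2^{-j})$ for all real $x$. Suppose that $H_j$ is given. Both $H_j$ and $DH_j$ are uniformly continuous. So we can choose $\eta_j\le2^{-j}$, smaller than its predecessors, such that for all real $x$
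\begin{enumerate}
\item $DH_j(w)$ has type $(\kappa(x)^j,1-2^{-j}+2^{-j-2})$ whenever $|w-x|\le2\eta_j$;
\item $D\psi_{\eta_j}(x)$ has type $(\kappa(x),2^{-j-2})$;
\item $|H_{j+1}-H_j|\le2^{-j}$ on the plane.
\end{enumerate}
The first two conditions continue the induction. We also have $|H_{j+1}^{-1}-H_j^{-1}|\le\eta_j$. Hence $H_j$ and $H_j^{-1}$ converge uniformly to a homeomorphism $H$ and its inverse. Define the flow by $f_t(p)=H(H^{-1}(p)+t)$.

Fix $t>0$ and put $F_m(p)=H_m(H_m^{-1}(p)+t)$, so that $F_m\to f_t$ locally uniformly. Let $m>j$ and $|y|<\eta_j$, and let $l\ge j$ be the largest index below $m$ with $|y|<\eta_l$. Near $z$ we have $H_m=H_l\circ\psi_{\eta_l}$. Since $D\psi_{\eta_l}$ has type $(1,1)$ everywhere, (1) shows that $DH_m(z)$ has type $(\kappa(x)^l,2)$. The index $l$ is the same for $z+t$. Therefore
\begin{equation}\label{small}
\|DF_m(H_m(z))\|\le e^4\Big(\frac{\kappa(x+t)}{\kappa(x)}\Big)^j,\qquad|y|<\eta_j,\quad m>j.
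\end{equation}
The set $N_j=H_m(\{|y|<\eta_j\})$ is the same for all $m\ge j$, and $DF_m=DF_j$ outside it. If $H_m(z)$ stays in a compact set, then $x$ stays bounded, so the ratio in \eqref{small} is at most some $q<1$. On that compact set we get $\|DF_m-DF_{m'}\|\le2e^4q^j$ for $m,m'>j$. Thus $f_t$ is $C^1$, and \eqref{small} shows that $Df_t=0$ on $H(\R)$.

Suppose that the orbit $x\mapsto H(x)$ had a right derivative at $x_0$. By the chain rule its right derivative would be zero at every $x>x_0$. Being continuous, the orbit would then be constant on $]x_0,\infty[$. This contradicts the injectivity of $H$.
\end{proof}

In the second example, orbits close to a line in the boundary rotate at unbounded speed. The rate of rotation changes only where a strong contraction hides the change from the spatial derivatives.

\begin{proposition}\label{spin}
There are a continuous semiflow $f$ of $C^\infty$-maps on a four-dimensional manifold with boundary and a point $x$ such that, for every $t>0$, the derivative $\partial_tf(t,\cdot)$ is unbounded near $x$.
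\end{proposition}

\begin{proof}
Choose a smooth real function $\omega$ on $[1,\infty[$ which equals $\exp(e^j)$ within distance $\frac13$ of each integer $j\ge1$. Put $G_j=[j+\frac13,j+\frac23]$. Let $\chi:\R\to[0,1]$ be smooth and $1$-periodic, equal to $1$ near the integers and to $0$ on the $G_j$. With numbers $0<\epsilon_j\le1$ still to be chosen, put $\phi=\chi+(1-\chi)\epsilon_j$ on $[j,j+1]$, and
\[
m_t(\lambda)=\exp\big(it\omega(\lambda)-t/\phi(\lambda)\big).
\]
On $G_j$ we have $m_t=e^{-t/\epsilon_j}e^{it\omega}$. Choose $\epsilon_j$ so small that $\|m_t\|_{C^j(G_j)}\le1$ for $1/j\le t\le j$. Off the $G_j$ the function $\omega$ is locally constant. Each derivative of $\phi$ is bounded, and for $t>0$ so is each derivative of $r\mapsto e^{-t/r}$ on $]0,1]$. Hence, for fixed $t>0$, each derivative of $m_t$ is bounded on $[1,\infty[$.

Let
\[
M={]1,\infty[}\times\{z\in\R^3:\ |z|<1/e,\ z_3\ge0\},
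\]
and let $\sigma$ be a diffeomorphism from the closed unit disc in $\mathbb C$ onto the closed upper unit hemisphere. Off the line $\{z=0\}$ we use the coordinates
\[
(p,\lambda,\zeta)\longmapsto\big(p,\exp(-\lambda^p)\,\sigma(\zeta)\big),\qquad p,\lambda>1,\quad|\zeta|\le1.
\]
In these coordinates define $f_t(p,\lambda,\zeta)=(p+t,\lambda,m_t(\lambda)\zeta)$. On the line put $f_t(p,0)=(p+t,0)$. This is a semiflow. It is jointly smooth off the line, and it is continuous everywhere because $|z|$ does not increase along orbits.

With $\ell=\log(1/|z|)$, the second component of $f_t(p,z)$ is
\[
\exp(-\ell^{1+t/p})\,\sigma\big(m_t(\ell^{1/p})\,\sigma^{-1}(z/|z|)\big).
\]
Fix $t>0$. Each derivative of this expression in $(p,z)$ is bounded, locally uniformly in $p$, by $C|z|^{-N}\exp(-\ell^{1+t/p})$ for some $N$. This tends to zero faster than every power of $|z|$. Hence $f_t$ is $C^\infty$ on $M$.

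Finally, the points with coordinates $(p,j,1)$ converge to $x=(p,0)$ as $j\to\infty$. At time $t$ the angular part of their velocity has length at least
\[
c\exp(-j^{p+t})\,|\partial_tm_t(j)|\ge c\exp(e^j-j^{p+t}-t),
\]
where $c>0$ depends only on $\sigma$. This tends to infinity.
\end{proof}

\end{document}
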